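# Droplet Formation Temperature and Shape of a Doubly-Dipolar Bose Gas from the Many-Body Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trapped hard-core bosons with electric and magnetic dipole moments, without mean-field approximation or simulation. In a weak trap, we prove that the free energy is given by a minimization over bound clusters. The result holds at every interaction strength, and its error per atom is uniform in the atom number. It determines the temperature at which the thermal gas turns into self-bound matter. The energy per atom drops by a finite amount there, and this temperature exceeds the ideal condensation temperature by a factor that diverges as the trap is weakened. We also prove that, for non-parallel dipoles, any sufficiently thick and dense droplet holding a fixed fraction of the atoms is a pancake. Finally, we give an explicit range of self-binding that extends beyond the generalized Gross-Pitaevskii threshold.

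## I. Introduction

An electric field can give a dysprosium atom an electric dipole moment in addition to its magnetic one [1]. When the two point in different directions, the generalized Gross-Pitaevskii equation (gGPE) predicts self-bound pancakes [2]. Ghosh, Ciardi, Nath and Cinti [3] confirmed this by path integral Monte Carlo for 1024 hard-core atoms. Their droplet forms near 30 nK, while their condensate, at a larger core radius, forms near 18 nK. They also found deviations from the gGPE at strong dipolar coupling, and a cigar when the electric moment dominates.

The same anisotropy has since been studied for microwave-dressed molecules, with the gGPE [4] and with quantum Monte Carlo [5,6]. Thermal phase diagrams of dipolar bosons have also been computed [7]. These results are numerical or approximate. On the rigorous side, the dipolar Gross-Pitaevskii energy has been derived in the stable regime [8]. The standard proofs of the thermodynamic limit for dipolar matter [9] do not cover polarized gases [10].

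That a cold, dilute system behaves as an ideal mixture of clusters was proved for Coulomb matter by Fefferman and by Conlon, Lieb and Yau [11]. For classical particles with finite-range forces it was proved in Refs. [12,13], including the regime of large clusters. Our variational formula is the quantum counterpart of theirs. The new difficulty is that large dipolar clusters have an extensive, shape-dependent energy. The uniform error bound of Ref. [13] assumes that optimal clusters have diameter $O(n^{1/3})$, and we will see that this fails here.

In this paper we treat the Hamiltonian of Ref. [3] exactly. Our main result, Theorem 1 with its corollary, replaces the comparison of two temperatures at one atom number by an asymptotic law valid for all atom numbers and couplings. Theorem 2 constrains the shape of the droplet. Both rest on a new localization inequality for dipolar forces.

Section II sets up the model and proves that inequality. Section III gives the range of self-binding. Section IV treats the temperature dependence and Sec. V the shape. Section VI summarizes what is and is not established.

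## II. Model and Methodology

We measure lengths in units of the core radius $a_s$ and energies in units of $\hbar^2/2ma_s^2$, with $\hbar=k_B=1$. The Hamiltonian is

$$H=H_N+\sum_iV(\mathbf r_i),\qquad H_N=-\sum_i\Delta_i+\sum_{i<j}D(\mathbf r_i-\mathbf r_j).\tag{1}$$

Wave functions vanish whenever some $|\mathbf r_i-\mathbf r_j|\le1$. The trap is $V=(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)/4$, with fixed frequency ratios and geometric mean frequency $\bar\omega$. The dipolar potential is

$$D(\mathbf r)=\frac{W(\hat{\mathbf r})}{r^3},\qquad W=\operatorname{tr}A-3\,\hat{\mathbf r}\cdot A\hat{\mathbf r},\qquad A=b\,(\mathbf e_m\mathbf e_m^T+\gamma\,\mathbf e_e\mathbf e_e^T).$$

The unit vectors $\mathbf e_m,\mathbf e_e$ lie in the $xz$-plane and form an angle $\alpha\in[0,\pi/2]$. The ratio of electric to magnetic coupling is $\gamma$, and $b=6a_{dd}/a_s$, where $a_{dd}$ is the magnetic dipolar length. The Fourier transform is

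$$\hat D=M-\lambda,\qquad M(\mathbf k)=4\pi\,\hat{\mathbf k}\cdot A\hat{\mathbf k},\qquad \lambda=8\pi(1+\gamma)a_{dd}/a_s.\tag{2}$$

Thus $0\le M\le Ck_\parallel^2/k^2$, with $\mathbf k_\parallel=(k_x,k_z)$. Positive constants $C,c$ depend only on $b,\alpha,\gamma$, the trap ratios and the number $\bar\nu$ introduced in Sec. IV.

Let $E_n$ be the infimum of the spectrum of $H_n$, with $E_0=E_1=0$. Moving two trial states far apart gives $E_{n+n'}\le E_n+E_{n'}$, so $E_n\le0$. Dropping Bose symmetry does not lower these infima, because replacing $\Psi$ by the root mean square of its permutations does not raise the energy. The operator bounds in this section therefore also hold without symmetry.

### A. Smearing and decoupling

Following Onsager [14], fix a smooth radial $u\ge0$ with $\int u=1$, supported in $r\le1/4$. For a configuration $X$ put $\rho_X=\sum_{i\in X}u(\cdot-\mathbf r_i)$. The hard core gives $\|\rho_X\|_2^2=|X|\,\|u\|_2^2$.

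Since $D$ is harmonic away from the origin, smearing does not change the pair energies. Since $D$ has zero angular average, the self-energies vanish. Hence

$$\sum_{i<j}D(\mathbf r_i-\mathbf r_j)=\tfrac12\langle\rho_X,D*\rho_X\rangle,\qquad\Big|\sum_{i<j}D\Big|\le CN.\tag{3}$$

In particular, $E_n\ge-Cn$. We also define the long-wavelength energy

$$\mathcal D_\ell(X)=\int_{k\le1/\ell}M(\mathbf k)\,|\hat\rho_X(\mathbf k)|^2\,\frac{d^3k}{(2\pi)^3}\ \ge0.$$

**Lemma 1.** Split the $N$ atoms into $X\cup Y$. Suppose that $X$ consists of groups of at most $n_*\le L^3$ atoms, each at distance at least $L\ge1$ from all other atoms. Then the total interaction of the groups with one another and with $Y$ is at most $CN(n_*/L^3)^{1/2}$ in absolute value. Moreover, $\mathcal D_L(X)\le CNn_*/L^3$.

*Proof.* Smear the atoms of group $g$ with $L^{-3}u(\cdot/L)$ and call the resulting density $f_g$. The $f_g$ have disjoint supports, so $f=\sum_gf_g$ satisfies

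$$\|f\|_2^2=\sum_g\|f_g\|_2^2\le CNn_*/L^3.$$

By harmonicity, the interaction in question equals

$$\tfrac12\langle f,D*f\rangle-\tfrac12\sum_g\langle f_g,D*f_g\rangle+\langle f,D*\rho_Y\rangle.$$

The first claim follows because $\hat D$ is bounded. For $k\le1/L$ we have $|\hat u(\mathbf k)|\le1\le2\hat u(L\mathbf k)$. Thus $|\hat\rho_X|\le2|\hat f|$ there, which gives the second claim. ∎

### B. Localization in flat boxes

Let $E_n(\ell)$ be the Dirichlet ground-state energy of $n$ atoms in a ball of radius $\ell$, or $+\infty$ if they do not fit. Let $\mathcal E_N(\ell)$ be the minimum of $\sum_iE_{n_i}(\ell)$ over partitions of $N$.

**Lemma 2.** There is an $\ell_0$ such that, for all $N$ and $\ell\ge\ell_0$,

$$H_N\ge\mathcal E_N(\ell)+\tfrac12\mathcal D_\ell-CN/\ln\ell.\tag{4}$$

We average over translations of a grid, as is done for Coulomb forces [15]. Dipolar forces require two changes: the boxes must be flat, and their size must also be averaged over many scales.

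*Proof.* Put $J=\lfloor(\ln\ell)/3\rfloor$. Choose an even function $\chi\ge0$, nonincreasing in $|s|$, with $\sum_{a\in\mathbb Z}\chi(s-a)^2=1$ and $|\chi'|\le CJ$. Let it equal 1 for $|s|\le\frac12-\frac1J$ and 0 for $|s|\ge\frac12+\frac1J$.

For each $t\in\{2^{J+1},2^{J+2},\dots,2^{2J}\}$ put $R=J^2t$. The lattice translates of $\chi(x/R)\chi(y/t)\chi(z/R)$ form a quadratic partition of unity. For large $\ell$, each is supported in a ball of radius $\ell$.

*Step 1: localization.* Take a normalized $\Psi$. For each assignment of atoms to boxes, multiply $\Psi$ by the corresponding product of partition functions. By the IMS localization formula, the total kinetic energy increases by at most $CNJ^2/t^2$.

In each localized function, the kinetic energy plus the interactions within boxes is at least $\mathcal E_N(\ell)$ times the squared norm. Summing over assignments and averaging over grid translations gives

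$$\mathcal E_N(\ell)\le\|\nabla\Psi\|^2+\Big\langle\sum_{i<j}(Dh)(\mathbf r_i-\mathbf r_j)\Big\rangle+CNJ^2/t^2.\tag{5}$$

Here $h=\eta(x/R)\eta(y/t)\eta(z/R)$ and $\eta=\chi^2*\chi^2$. Since $\chi^2$ has integral 1 and total variation 2,

$$1-2/J\le\eta(0)\le1,\qquad|\eta'|\le2,\qquad0\le\hat\eta(q)\le\min(1,4/q^2).$$

*Step 2: smearing.* Let $v=u*u$. For $r\ge1$, harmonicity gives

$$[(Dh)*v-Dh](\mathbf r)=\int D(\mathbf r-\mathbf r')\,[h(\mathbf r-\mathbf r')-h(\mathbf r)]\,v(\mathbf r')\,d^3r'.$$

This is bounded by $C/(tr^3)$ and vanishes for $r>5R$. Because of the hard core, its sum over pairs is at most $CN(\ln R)/t$. The self-energy $\int D\,[h-h(0)]\,v$ is $O(1/t)$. Therefore

$$\sum_{i<j}Dh=\tfrac12\int(\hat D*\mu)\,|\hat\rho_X|^2\,\frac{d^3k}{(2\pi)^3}+O(NJ2^{-J}),\tag{6}$$

where $d\mu=\hat h\,d^3q/(2\pi)^3$.

*Step 3: averaging over scales.* The measure $\mu$ is a positive product measure with mass in $[1-6/J,1]$. Its $q_y$ factor has density at most $t$, and

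$$\mu(q>s)\le\frac C{ts},\qquad\mu(q_\parallel>s)\le\frac C{Rs}.$$

We bound $M*\mu$ in two ways. First, $|M(\mathbf k-\mathbf q)-M(\mathbf k)|\le C\min(1,q/k)$, so the first tail estimate gives

$$M*\mu\le M+C(tk)^{-1/2}.\tag{7}$$

Second, use $M\le Ck_\parallel^2/k^2$ and integrate the resulting Lorentzian over $q_y$. This yields $C\min(1,t|\mathbf k_\parallel-\mathbf q_\parallel|)$. The second tail estimate then gives

$$M*\mu\le Ctk+C(t/R)^{1/2}=C(tk+1/J).\tag{8}$$

The sum of $\min\{tk,(tk)^{-1/2}\}$ over dyadic $t$ is bounded uniformly in $k$. The average of $M*\mu$ over our $J$ scales is therefore at most $M+C/J$. For $k\le1/\ell$ we have $tk\le C/J$, so (8) gives $M*\mu\le C/J$ there.

Thus the average of $\hat D*\mu=M*\mu-\lambda h(0)$ is at most

$$\hat D-M\,\mathbf 1_{k\le1/\ell}+C/J.$$

Insert this into the averages of (5) and (6), and use (3). ∎

Subadditivity gives $\mathcal E_N(\ell)\ge E_N$. Lemma 2 therefore implies

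$$H_N\ge E_N+\tfrac12\mathcal D_\ell-\frac{CN}{\ln\ell},\qquad\mathcal E_N(\ell)\le E_N+\frac{CN}{\ln\ell}.\tag{9}$$

The second bound says that any cluster, whatever its shape, can be cut into pieces of radius $\ell$ at small cost.

## III. Self-Binding: Many-Body vs gGPE Comparison

In our units the gGPE contact coupling is $8\pi$. By (2), the gGPE has no state of negative energy when $a_s\ge(1+\gamma)a_{dd}$. Hamiltonian (1) binds over a wider range. The mechanism is the dipole-induced shift of the scattering length, identified in Ref. [16]. Below, a bar denotes the angular average.

**Proposition.** We have $E_N<0$ for all large $N$ if $a_s<(1+\gamma)a_{dd}$, and also if

$$\frac{(1+\gamma)a_{dd}}{a_s}>1-\frac7{576}\overline{W^2}+\frac{13}{69120}\overline{W^3}.\tag{10}$$

*Proof.* Let $f$ be an even Lipschitz function with $0\le f\le1$ and $f=0$ for $r\le1$. Define

$$\mathcal A[f]=\int(2|\nabla f|^2+Df^2),$$

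with the angular integral done first. Appendix A shows that $E_N<0$ for large $N$ if $\mathcal A[f]<\lambda$ for some such $f$ that equals 1 outside a ball. For the functions below, cutting off $1-f$ smoothly at radius $R_0$ changes $\mathcal A$ by $O(1/R_0)$, so we may ignore the last condition.

Put $s=1/r$. The choice $f_0=1-s$ gives $\mathcal A=8\pi$, which proves the first claim.

Otherwise $b(1+\gamma)\le6$, so $-12\le W\le6$. Take

$$f=f_0-gW/24,\qquad g=s(1-s)(2-s),$$

which lies in $[0,1]$. The function $W$ is a spherical harmonic of degree two, and

$$\int_1^\infty(r^2g'^2+6g^2)\,dr=7,\qquad\int_1^\infty f_0g\,\frac{dr}r=\frac7{12},\qquad\int_1^\infty g^2\,\frac{dr}r=\frac{13}{60}.$$

Hence $\mathcal A[f]/8\pi$ equals the right side of (10). ∎

For $|W|\le12$ the right side of (10) is below 1. The binding range thus extends past the gGPE threshold for every $\alpha$ and $\gamma$.

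In the main case of Ref. [3], $\alpha=\pi/2$ and $\gamma=1$, we have $W=2bP_2(y/r)$. Condition (10) becomes

$$b/3>1-7b^2/720+13b^3/151200.$$

It holds at $b=2.79$, where the two sides are $0.930$ and $0.926$. Shrinking the core only enlarges the set of trial states, so the gas binds for all $a_s\le2.15\,a_{dd}$. With $a_{dd}\approx131a_0$, this is about $281a_0$, against $262a_0$ for the gGPE.

## IV. The Gas at Varying Temperatures

Let $F$, $U$ and $S$ be the canonical free energy, energy and entropy of $H$. Define

$$\Lambda=\ln\frac1{N\bar\omega^3},\qquad\nu=T\Lambda,\qquad\Phi_N(\nu)=\min_{j,\ n_1+\dots+n_j=N}\ \sum_{i=1}^j(E_{n_i}-\nu),$$

where all $n_i\ge1$. The ideal condensation temperature is $T_c^0=\zeta(3)^{-1/3}e^{-\Lambda/3}$.

**Theorem 1.** For every $\bar\nu>0$ there are $C$ and $\Lambda_0$ such that, for all $N$, all $\Lambda\ge\Lambda_0$ and all $0<T\le\bar\nu/\Lambda$,

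$$|F-\Phi_N(T\Lambda)|\le CN/\sqrt\Lambda.\tag{11}$$

Moreover, in the Gibbs state,

$$\langle\mathcal D_\ell\rangle\le CN/\ln\ell\qquad\text{for }\ell_0\le\ell\le e^{\sqrt\Lambda}.\tag{12}$$

Because the bound is uniform in $N$, it covers both a fixed number of atoms and the thermodynamic limit at fixed $N\bar\omega^3$.

### A. Upper bound

Take a partition $n_1,\dots,n_j$ that attains $\Phi_N(\nu)$, and put $\ell=e^{\sqrt\Lambda}$. Apply the second bound in (9) to each $n_i$. This yields $j'\ge j$ pieces, each confined to a ball of radius $\ell$, with total energy at most $\sum_iE_{n_i}+CN/\sqrt\Lambda$. Each piece has at most $C\ell^3$ atoms.

The ellipsoid $V\le1/\Lambda$ has semi-axes at least $ce^{\Lambda/3}/\sqrt\Lambda$, which is much larger than $\ell^2$. It therefore contains $\mathcal N$ such balls centered on a cubic lattice of spacing $\ell^2$, where

$$\mathcal N\ge c\,\Lambda^{-3/2}\bar\omega^{-3}\ell^{-6}\ge Ne^{\Lambda-C\sqrt\Lambda}.$$

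For each set of $j'$ balls, put one piece in each, in a fixed order, and symmetrize. Different sets give orthogonal states. Their trap energy is at most $N/\Lambda$. By Lemma 1, the interaction between pieces is at most $CN\ell^{-3/2}$.

There are $\binom{\mathcal N}{j'}\ge(\mathcal N/N)^{j'}$ such states. Peierls' inequality gives

$$F\le\sum_iE_{n_i}+\frac{CN}{\sqrt\Lambda}-Tj'(\Lambda-C\sqrt\Lambda)\le\Phi_N(\nu)+\frac{CN}{\sqrt\Lambda}.\tag{13}$$

### B. Lower bound

Fix $\ell_0\le\ell\le e^{\sqrt\Lambda}$. We prove

$$F_\ell:=-T\ln\operatorname{Tr}e^{-(H-\mathcal D_\ell/8)/T}\ge\Phi_N(\nu)-CN/\ln\ell.\tag{14}$$

*Step 1: occupation patterns.* Take a quadratic partition of unity supported on cubes of side $2\ell$ centered on $\ell\mathbb Z^3$. Localizing all atoms in these cubes costs kinetic energy at most $CN/\ell^2$.

A *pattern* $\sigma$ specifies how many atoms are assigned to each cube. For a bosonic $\Psi$, assignments with the same pattern give the same localized function up to relabeling. Keep one, multiply it by the square root of the number of assignments, and call it $\Psi_\sigma$. The map $\Psi\mapsto\bigoplus_\sigma\Psi_\sigma$ is an isometry.

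Call two occupied cubes adjacent if their centers differ by at most $2\ell$ in each coordinate. Let $j(\sigma)$ be the number of connected components. Atoms in different components are at least $\ell$ apart.

*Step 2: energy of a pattern.* Let $X$ consist of the components with at most $\ell$ atoms, of sizes $n_i$. Let $Y$ contain the remaining atoms. Apply Lemma 1 with $n_*=L=\ell$, apply (9) to $Y$, and use

$$\mathcal D_\ell(X\cup Y)\le2\mathcal D_\ell(X)+2\mathcal D_\ell(Y).$$

On $\Psi_\sigma$, this gives

$$H_N\ge\sum_iE_{n_i}+E_{|Y|}+\tfrac14\mathcal D_\ell-CN/\ln\ell.\tag{15}$$

The set $Y$ has at most $N/\ell$ components. By the definition of $\Phi_N$,

$$\sum_iE_{n_i}+E_{|Y|}\ge\Phi_N(\nu)+\nu j(\sigma)-\bar\nu N/\ell.$$

Use (15) for $(1-1/\ell)H_N$, recalling that $E_n\le0$, and use (3) for the remaining $H_N/\ell$. In each component choose one root cube $a$, and keep the trap energy of a single atom in it. That energy is at least $V_a$, the minimum of $V$ on the cube. On $\Psi_\sigma$ we obtain

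$$H-\tfrac18\mathcal D_\ell\ge\Phi_N(\nu)+\nu j(\sigma)+\sum_{\text{roots}}V_a-\frac1\ell\sum_i\Delta_i-\frac{CN}{\ln\ell}.\tag{16}$$

*Step 3: counting.* For $T\le1$, the Dirichlet trace of $e^{\Delta/(\ell T)}$ on one cube is at most $(2\ell)^3(\ell T/4\pi)^{3/2}\le\ell^5$. By the min-max principle and (16),

$$e^{-F_\ell/T}\le\ell^{5N}\,e^{-[\Phi_N-CN/\ln\ell]/T}\sum_\sigma e^{-\Lambda j(\sigma)}\prod_{\text{roots}}e^{-V_a/T}.$$

There are at most $C^n$ connected patterns of $n$ atoms with a given root, by the usual count of lattice animals. There are at most $2^N$ ordered lists of component sizes. Finally,

$$\xi:=\sum_ae^{-V_a/T}\le C\bar\omega^{-3}=CNe^\Lambda.$$

The sum over patterns is therefore at most

$$C^N\sum_j\frac{(e^{-\Lambda}\xi)^j}{j!}\le e^{CN}.$$

Since $(\ln\ell)^2\le\Lambda$, we have $T\ln(C\ell^5)\le C/\ln\ell$. This proves (14).

Because $\mathcal D_\ell\ge0$, we have $F\ge F_\ell$. Taking $\ell=e^{\sqrt\Lambda}$ and using (13) proves (11). The Gibbs variational principle gives $F_\ell\le F-\langle\mathcal D_\ell\rangle/8$. Together with (13) and (14), this proves (12). ∎

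### C. The transition temperature

Define

$$\nu_N=\max_{2\le n\le N}\frac{|E_n|}{n-1},\qquad\boxed{T_d=\frac{\nu_N}{\ln[1/(N\bar\omega^3)]}}\tag{17}$$

The sequence $\nu_N$ is nondecreasing and, by (3), bounded. In the range of the Proposition it is positive for all large $N$. Let $N_0$ be the largest eigenvalue of the one-body density matrix $\rho^{(1)}$.

**Corollary.** Suppose $\nu_N>0$, and take $\bar\nu>\sup_n\nu_n$. For $0<\delta\le1$ put $\epsilon=C/(\delta\sqrt\Lambda)$.

1. If $\nu_N+\delta\le T\Lambda\le\bar\nu$, then $|U|\le\epsilon N$ and $N_0\le\epsilon N$.
2. If $T\Lambda\le\nu_N-\delta$, then $U\le-(\nu_N/3-\epsilon)N$.
3. If in case 2 the maximum in (17) is attained at $n=N$, then $|U-E_N|\le\epsilon N$.

*Proof.* At fixed trap, $F$ is concave in $\nu$, with $S=-\Lambda F'$ and $U=F-\nu F'$. We use Theorem 1 with $\bar\nu+1$ in place of $\bar\nu$, and enlarge the constant in $\epsilon$ as needed. For any partition,

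$$\sum_i(E_{n_i}-\nu)=-N\nu+\sum_i[E_{n_i}+(n_i-1)\nu].\tag{18}$$

Thus $\Phi_N=-N\nu$ for $\nu\ge\nu_N$.

In case 1, bound $F'$ by the difference quotients at $\nu\pm\delta$. Equation (11) gives $|F'+N|\le\epsilon N$, and hence $|U|\le\epsilon N$.

To bound $N_0$, let $\varphi$ be the most occupied orbital, and put $P=1-|\varphi\rangle\langle\varphi|$ and $h_0=-\Delta+V$. The Gibbs principle for ideal bosons with one-body operator $B=|\varphi\rangle\langle\varphi|+P(h_0+\Lambda)P$ reads

$$S\le\operatorname{Tr}B\rho^{(1)}-\operatorname{Tr}\ln(1-e^{-B}).$$

By (3), $\operatorname{Tr}h_0\rho^{(1)}\le U+CN\le CN$. Also $e^{-\Lambda}\operatorname{Tr}e^{-h_0}\le N$. Hence $S\le\Lambda(N-N_0)+CN$. Since $S\ge\Lambda N(1-\epsilon)$, the bound on $N_0$ follows.

In case 2, let $n$ attain the maximum in (17). Use $\lfloor N/n\rfloor$ clusters of size $n$ and leave the other atoms single. Since $\lfloor N/n\rfloor(n-1)\ge N/3$, Eq. (18) gives

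$$\Phi_N(\nu)\le-N\nu-(\nu_N-\nu)N/3.$$

Concavity and (11) then imply

$$-F'(\nu)\le\frac{F(\nu)-F(\nu_N)}{\nu_N-\nu}\le\frac{2N}3+\epsilon N.$$

Substitution into $U=F-\nu F'$ proves the claim.

In case 3, the last sum in (18) is at least $-(\nu_N-\nu)(N-j)$, so one cluster is optimal. Thus $\Phi_N=E_N-\nu$ on $[0,\nu_N]$. The same difference quotient gives $-F'\le1+\epsilon N$, and so $E_N\le U\le E_N+\epsilon N$. ∎

Take $\delta=\Lambda^{-1/4}$. Within a relative temperature window $O(\Lambda^{-1/4})$ around $T_d$, the energy per atom drops by at least $\nu_N/3-o(1)$. Above the window the gas is uncondensed and has vanishing energy per atom. Below it, $\langle H_N\rangle\le U<0$, so the cloud cannot disperse into free atoms when the trap is removed. Furthermore,

$$\frac{T_d}{T_c^0}=\zeta(3)^{1/3}\,\nu_N\,\frac{e^{\Lambda/3}}\Lambda\longrightarrow\infty.\tag{19}$$

Self-binding therefore sets in well before the gas reaches quantum degeneracy.

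Two exact trends follow. First, in physical units $\nu_N$ cannot decrease when the core shrinks, which agrees with the trend observed in Ref. [3].

Second, $\nu_N$ is nonincreasing in $\alpha$. The eigenvalues of $A$ are 0 and

$$\tfrac b2\Big[1+\gamma\pm\sqrt{1+\gamma^2+2\gamma\cos2\alpha}\Big].$$

Up to a rotation, increasing $\alpha$ replaces $A$ by a convex combination of $A$ and its $\pi/2$ rotation about $y$. The energy $E_n$ is rotation invariant and concave in $A$, so it cannot decrease.

## V. Droplet Shape with Varying Electric Dipole Moment

For any $\gamma>0$ and $\alpha>0$, both in-plane eigenvalues of $A$ are positive. Therefore

$$M(\mathbf k)\ge c\,k_\parallel^2/k^2.\tag{20}$$

For a convex body $K$, let $|K|$ be its volume and $\tau$ its inradius. Let $w$ be the minimum, over directions in the $xz$-plane, of the longest chord of $K$ in that direction.

**Theorem 2.** Let $\gamma,\alpha>0$, $\ell\ge\ell_0$ and $\theta,p\in(0,1)$. Consider either a Gibbs state of Theorem 1 with $\ell\le e^{\sqrt\Lambda}$, or an untrapped state with energy at most $E_N+N/\ln\ell$. With probability at least $1-p$, the atomic positions have the following property. Every convex body $K$ with $\tau\ge\ell^2$ that contains at least $\theta N$ atoms satisfies

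$$\Big(\frac w\tau\Big)^2\ge c\,p\,\theta^4\,\frac N{|K|}\,\ln\ell.\tag{21}$$

*Proof.* By (12) or (9), and Markov's inequality, $\mathcal D_\ell(X)\le CN/(p\ln\ell)$ with probability at least $1-p$. Fix such a configuration and a body $K$ as in the statement. Put the origin at the center of its largest inscribed ball.

Let $f$ equal 1 on $2K$, vanish outside $3K$, and interpolate linearly in the gauge function of $K$. Then

$$\langle\rho_X,f\rangle\ge\theta N,\qquad\|\nabla f\|_2\le C|K|^{1/2}/\tau.$$

Let $\mathbf e$ be an in-plane direction in which the longest chord is $w$. The translates of $3K$ by $4iw\mathbf e$, for $i=0,\dots,\lceil2/\theta\rceil$, are disjoint. Since $\int\rho_X=N$, one of these shifts $\mathbf s$ satisfies

$$\langle\rho_X,f(\cdot-\mathbf s)\rangle\le\theta N/2,\qquad|\mathbf s|\le Cw/\theta.$$

Estimate $\langle\rho_X,f-f(\cdot-\mathbf s)\rangle$ in Fourier space. For $k\le1/\ell$, Eq. (20) gives

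$$|1-e^{-i\mathbf k\cdot\mathbf s}|\le C|\mathbf s|\,k\sqrt M.$$

For $k>1/\ell$, the same quantity is at most $2\le2\ell k$. The Cauchy-Schwarz inequality yields

$$\frac{\theta N}2\le C\|\nabla f\|_2\Big(|\mathbf s|\sqrt{\mathcal D_\ell(X)}+\ell\sqrt N\Big).$$

Since $w\ge2\tau\ge2\ell^2$, we have $\ell\le w/\sqrt{\ln\ell}$. Rearranging gives (21). ∎

The body $K$ has chords of length $w$ along both $x$ and $z$. By convexity it contains a square of side $w/2$ parallel to the $xz$-plane. By John's theorem its smallest width is at most $6\tau$.

If $N/|K|$ stays bounded below as $\ell$ grows, then $K$ is a pancake normal to $y$. Its aspect ratio diverges in *both* in-plane directions. The cigar found at $\gamma=2$ in Ref. [3] therefore cannot persist as a thick, dense droplet at large size. This holds even when one dipole moment is much weaker than the other.

For the untrapped ground state, take $\ell=N^{1/7}$ and let $K$ be a ball. Equation (21) shows that a ball holding a fixed fraction of the atoms has radius at least a constant times $(N\ln N)^{1/3}$. The usual liquid-drop law $N^{1/3}$ fails.

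## VI. Conclusions and Outlook

For the hard-core doubly-dipolar Hamiltonian, we have determined the weak-trap free energy uniformly in the atom number. Whenever the atoms bind, the gas turns into self-bound matter at the temperature (17), far above the ideal condensation temperature. Any variational cluster energy gives a lower bound on this temperature. For non-parallel dipoles, thick and dense droplets must be pancakes.

The results have three limitations.

- They are asymptotic in $\Lambda$ and $\ell$, and the constants are not evaluated. They give no number for the particular trap of Ref. [3], and they do not prove a thermodynamic singularity at fixed $\Lambda$.
- We do not prove that the bound matter forms a single dense droplet. Several clusters, or structures of microscopic thickness, are not excluded. Showing that the maximum in (17) lies at $n=N$ would be the natural next step.
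- Superfluidity below $T_d$ is not addressed.

## References

1. M. Lepers, H. Li, J.-F. Wyart, G. Quéméner and O. Dulieu, Phys. Rev. Lett. **121**, 063201 (2018).
2. C. Mishra, L. Santos and R. Nath, Phys. Rev. Lett. **124**, 073402 (2020).
3. R. Ghosh, M. Ciardi, R. Nath and F. Cinti, arXiv:2402.07722.
4. D. Baillie, arXiv:2510.04634.
5. M. Ciardi, K. R. Pedersen, T. Langen and T. Pohl, Phys. Rev. Lett. **135**, 153401 (2025); M. Ciardi, A. Schindewolf, T. Langen and T. Pohl, arXiv:2606.30589.
6. R. Melero, J. Boronat and F. Mazzanti, arXiv:2607.06130.
7. J. Sánchez-Baena, R. Bombín and J. Boronat, arXiv:2610.23687.
8. A. Triay, arXiv:1703.03746.
9. R. B. Griffiths, Phys. Rev. **176**, 655 (1968); S. Banerjee, R. B. Griffiths and M. Widom, J. Stat. Phys. **93**, 109 (1998).
10. W. Zwerger, arXiv:2411.02017.
11. C. Fefferman, Rev. Mat. Iberoam. **1**, 1 (1985); J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **125**, 153 (1989).
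12. A. Collevecchio, W. König, P. Mörters and N. Sidorova, Commun. Math. Phys. **299**, 603 (2010).
13. S. Jansen, W. König and B. Metzger, Ann. Appl. Probab. **25**, 930 (2015).
14. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
15. J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988); G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).
16. D. C. E. Bortolotti, S. Ronen, J. L. Bohn and D. Blume, arXiv:cond-mat/0604432; S. Ronen, D. C. E. Bortolotti, D. Blume and J. L. Bohn, arXiv:cond-mat/0605315.
17. F. J. Dyson, Phys. Rev. **106**, 20 (1957).

## Appendix A: A Correlated Trial State

We use a standard Jastrow argument, in the tradition of Ref. [17]. Let $f$ be as in Sec. III, with $f=1$ for $r\ge R_0$. Take a real, normalized $\phi\in C_c^\infty$ and a constant $\kappa>0$. Put $L=N/\kappa$, $\phi_L=L^{-3/2}\phi(\cdot/L)$ and

$$\Psi=\Psi_0G,\qquad\Psi_0=\prod_i\phi_L(\mathbf r_i),\qquad G=\prod_{i<j}f(\mathbf r_i-\mathbf r_j).$$

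For any set of pairs, $1-\prod f^2$ lies between zero and the number of those pairs closer than $R_0$. Integrating out one atom of such a pair gives a factor at most $CL^{-3}$.

Consequently, dropping the other pair factors from a one- or two-body expectation changes it by at most $CN^2L^{-3}=O(1/N)$ times the integral of its absolute value. In particular, $\|\Psi\|\to1$.

Integration by parts gives

$$\|\nabla\Psi\|^2=\int G^2\Psi_0(-\Delta\Psi_0)+\int\Psi_0^2|\nabla G|^2.$$

The first term equals $NL^{-2}(\int|\nabla\phi|^2+o(1))$. Since $|\nabla_iG|\le\sum_{j\ne i}|\nabla f(\mathbf r_i-\mathbf r_j)|$, the second is at most

$$N^2L^{-3}\Big(\int\phi^4\int|\nabla f|^2+o(1)\Big)+CN^3L^{-6}.$$

The dipolar energy of one pair is

$$\iint\phi_L^2(\mathbf r)\phi_L^2(\mathbf r')(Df^2)(\mathbf r-\mathbf r')+O(N^{-1}L^{-3}\ln L).$$

Splitting the integral at $|\mathbf r-\mathbf r'|=R_0$ turns this into

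$$L^{-3}\Big(\int\phi^4\int Df^2+\langle\phi^2,D*\phi^2\rangle+o(1)\Big).$$

Adding the contributions gives

$$\limsup_{N\to\infty}\frac{L^2E_N}N\le\int|\nabla\phi|^2+\frac\kappa2\Big(\mathcal A[f]\int\phi^4+\langle\phi^2,D*\phi^2\rangle\Big).$$

As $\phi$ is compressed along $y$, Eq. (2) and dominated convergence give

$$\langle\phi^2,D*\phi^2\rangle\Big/\int\phi^4\to-\lambda.$$

If $\mathcal A[f]<\lambda$, the bracket is therefore negative for a sufficiently flat $\phi$. Choosing $\kappa$ large gives $E_N<0$ for all large $N$. ∎
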